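\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\diag}{\mathrm{diag}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\frem}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\vep}{\varepsilon}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

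\begin{document}

\title[Sharp congruences in families of Drinfeld eigenforms]{Sharp congruences in $\wp$-adic families of Drinfeld eigenforms of finite slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of a prime $p$ and let $\wp\in\bF_q[t]$ be irreducible. We show that every Drinfeld cuspidal eigenform of level $\Gamma_1(\frn\wp^r)$ and finite slope $a$ lies in a family of eigenforms of slope $a$ with the following property: two members whose weights are congruent modulo $p^m$ have Hecke eigenvalues congruent modulo $\wp^{(p^m-\delta)/e}$. Here $\delta$ is explicit and $e$ is a multiplicity. This removes the hypotheses on the level, the slope and the multiplicity from a theorem of Hattori, and improves its modulus. At level $\Gamma_1(t)$ we obtain $\delta=0$ as soon as $p^m>2a$. We also give examples with arbitrarily large $e$ in which the bound is attained exactly.
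\end{abstract}

\maketitle

\section{Introduction}

Fix a power $q$ of a prime $p$, and write $A=\bF_q[t]$ and $K=\bF_q(t)$. Fix also an irreducible $\wp\in A$, a non-zero $\frn\in A$ prime to $\wp$, an integer $r\geq1$ and a subgroup $\Theta$ of $1+\wp(A/\wp^r)$. We work with the level
\[
\Gamma=\Gamma_1^\Theta(\frn,\wp^r)=\left\{\gamma\in\Gamma_1(\frn)\ \middle|\ \gamma\bmod\wp^r\in\mat{\Theta}{*}{0}{\Theta}\right\}\subseteq\mathit{SL}_2(A),
\]
which is $\Gamma_1(\frn\wp^r)$ when $\Theta$ is trivial. Let $\bC_\wp$ be the completed algebraic closure of $K_\wp$, with valuation $v$ normalized by $v(\wp)=1$. Elements algebraic over $K$ are viewed in $\bC_\wp$ through a fixed embedding.

For $k\geq2$, let $S_k(\Gamma)$ be the space of Drinfeld cuspforms of weight $k$. For every non-zero $Q\in A$, the double coset of $\diag(1,Q)$ defines a Hecke operator $T_Q$, normalized as in \cite{Ha2}, and we put $U=T_\wp$. A Hecke eigenform $F$ has eigenvalues $\lambda_Q(F)$ and slope $v(\lambda_\wp(F))$. Let $d(k,a)$ be the multiplicity of the slope $a$ in $S_k(\Gamma)$. We measure congruences between eigenforms of any two weights by
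\[
v(F,G)=\min_Q v(\lambda_Q(F)-\lambda_Q(G)),
\]
and call $F$ and $G$, or their eigensystems, congruent if $v(F,G)>0$.

Following an idea of Buzzard, Hattori \cite[Theorem 1.1]{Ha2} constructed families of eigenforms with explicit congruences. He assumes that $\frn\wp$ has a prime factor of degree one, that $a<k-1$ and that $d(k,a)=1$. He takes $n$ so large that $a$ lies below an explicit bound $D(n,d,\vep)$. For $k'>k$ such that $m=v_p(k'-k)$ satisfies $p^m\geq p^n+a$, he then obtains eigenforms of slope $a$ with
\begin{equation}\label{EqnHattori}
v(F_k,F_{k'})>p^m-p^n-a.
\end{equation}
The multiplicity one assumption is restrictive. By \cite[Theorem 1.1]{Ha3}, it never holds at level $\Gamma_1(\frn\wp^r)$ with $r\geq2$. Nicole and Rosso \cite{NR} proved a qualitative existence theorem for continuous families of overconvergent forms in any rank. Bergstr\"om and de Vries \cite{BdV} studied congruences between traces of Hecke operators, and the slopes at level $\Gamma_1(t^r)$ are the subject of \cite{Ha1,Ha4,Ha5}.

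Our first theorem needs none of the three assumptions. Put $d=\dim S_2(\Gamma)$, $\vep=d(2,0)\leq d$ and
\[
\delta(a)=d\sum_{j=0}^{\lfloor a\rfloor}(a-j)-\vep a\geq0.
\]

\begin{thm}\label{ThmMain}
Let $F\in S_k(\Gamma)$ be a Hecke eigenform of finite slope $a$. Let $n\geq0$ satisfy $p^n>a+\delta(a)$, and put $\cK=k+p^n\bZ_{\geq0}$. Let $e(F)$ be the number of eigensystems of slope $a$ in weight $k+p^n$ which are congruent to that of $F$, counted with multiplicity.

Then there exist Hecke eigenforms $F_{k'}\in S_{k'}(\Gamma)$ of slope $a$, for $k'\in\cK$, such that $F_k=F$ and
\[
v(F_{k'},F_{k''})\geq\frac{p^{v_p(k'-k'')}-\delta(a)}{e(F)}\quad\text{for all }k'\neq k''\text{ in }\cK.
\]
If $a<k-1$, then $e(F)$ may be counted in weight $k$, so that $e(F)\leq d(k,a)$. In that case one can choose $d(k,a)$ such families which exhaust the eigensystems of slope $a$, with multiplicity, in every weight of $\cK$.
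\end{thm}

Under Hattori's assumptions we have $e(F)=1$ and $p^n>a+\delta(a)$ (Remark \ref{RmkCompare}). Thus even in his case the range of weights is at least as large as his, and our lower bound exceeds the right-hand side of (\ref{EqnHattori}) by more than $2a$.

Both $\delta(a)$ and the least admissible loss in (\ref{EqnHattori}) grow quadratically with $a$. At level $\Gamma_1(t)$ we remove the loss altogether.

\begin{thm}\label{ThmLevelt}
Let $\wp=t$ and $\Gamma=\Gamma_1(t)$. Then Theorem \ref{ThmMain} holds for every $n\geq0$ with $p^n>2a$, with the inequality
\[
v(F_{k'},F_{k''})\geq\frac{p^{v_p(k'-k'')}}{e(F)}.
\]
In particular, if $d(k,a)=1$, then $k'\equiv k''\bmod p^m$ implies $\lambda_Q(F_{k'})\equiv\lambda_Q(F_{k''})\bmod t^{p^m}$ for all $Q$.
\end{thm}

For example, take $q=3$ and the forms of slope one in weights $10$ and $19$. The right-hand side of (\ref{EqnHattori}) is $5$, while the computation in \cite[\S4.2.2]{Ha2} gives valuation exactly $9$ at $Q=t$ and $Q=1+t$. Our bound is $9$ for all $Q$. Remark \ref{RmkSharpt} gives infinitely many cases of equality.

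By \cite[Theorem 1.1]{Ha3}, the finite slope eigensystems of level $\Gamma_1(\frn\wp^r)$, for monic irreducible $Q$, do not depend on $r$. For these operators one may therefore use the constants of the case $r=1$, and Theorem \ref{ThmLevelt} applies to $\Gamma_1(t^r)$.

One might hope that a congruence $v(F,F_{k'})\geq p^m-C$ persists without multiplicity one. It does when $a<k-1$ and the Hecke action is semisimple at $F$ (Corollary \ref{CorSS}). In general it is false, and the denominator in Theorem \ref{ThmMain} is the correct one.

\begin{thm}\label{ThmSharp}
Let $p$ be a prime and let $e\geq1$ satisfy $p\nmid e+1$. There exist a power $q$ of $p$, a polynomial $\frn$ prime to $\wp=t$ and a Hecke eigenform $F\in S_2(\Gamma_1(\frn t))$ of slope zero with $e(F)=e$ such that, for every power $N$ of $q$,
\[
\max\{v(F,F')\mid F'\in S_{2+N}(\Gamma_1(\frn t))\text{ a Hecke eigenform}\}=\frac Ne.
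\]
\end{thm}

Since $\delta(0)=0$, this is equality in Theorem \ref{ThmMain}. In these examples $q$ grows with $e$. We do not determine the least possible loss $\delta$ for positive slopes at a general level.

Here is an outline of the proofs. Instead of comparing two eigenvectors, we compare Hecke stable lattices in the whole slope $a$ parts. In \S\ref{SecFam} we show that congruences between such lattices produce families. The obstacle is that the slope projector may have denominators. In \S\ref{SecGen} we enlarge the lattice of integral cuspforms by the powers of a resolvent of $U$. This makes the projector integral, at the cost $\delta(a)$. In \S\ref{Sect} we show that at level $\Gamma_1(t)$ the projector is already integral on each graded piece of a filtration of the kind studied in \cite{BGP}. The starting point is a symmetry of $U$ found by Hattori \cite{Ha4}, and the new step is a parity argument for the resolvent. In \S\ref{SecEx} we prove Theorem \ref{ThmSharp} by computing $U$ on a small Hecke subquotient.

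\section{Hecke lattices and families}\label{SecFam}

Let $\cO$ be the valuation ring of $\bC_\wp$ and $\frem$ its maximal ideal. For $b\in\bQ$, we write $\wp^b$ for any element of valuation $b$. The valuation of a polynomial is the least valuation of its coefficients. The Hecke operators commute, so they give an action of the polynomial ring $\bT$ over $\cO$ in the symbols $T_Q$.

We shall use the following consequence of the Chinese remainder theorem.
\begin{itemize}
\item[$(*)$] Let $B$ be an endomorphism of a finite free $\cO$-module and let $\Omega\subseteq\cO/\frem$. The projector onto the sum of the generalized eigenspaces whose eigenvalues reduce into $\Omega$ equals $\phi(B)$ for some $\phi\in\cO[x]$. One $\phi$ can be chosen for any finite number of such $B$.
\end{itemize}

\subsection{Integral cuspforms}

For $w\geq0$, let $H_w$ be the free $\cO$-module on the monomials $f_j=X^{w-j}Y^j$, $0\leq j\leq w$. The monoid $M_2(A)$ acts on it by $(\gamma X,\gamma Y)=(X,Y)\gamma$. The Steinberg module $\St$ is finitely generated and projective over $\bZ[\Gamma]$. Put
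\[
L_k=\St\otimes_{\bZ[\Gamma]}H_{k-2}^\vee.
\]
This is the module of $\Gamma$-equivariant harmonic cocycles with values in $H_{k-2}^\vee$. Both $L_k$ and $S_k(\Gamma)$ are obtained by base change from one Hecke module which is finite free over $A$; see \cite[p.~506]{Tei} and \cite[\S2]{Ha2}. Hence they have the same eigensystems, and each eigensystem takes its values $\lambda_Q$ in a finite extension of $K$.

\begin{lem}\label{LemBasis}
The modules $L_k$ have bases $(b_{i,j})_{1\leq i\leq d,\,0\leq j\leq k-2}$ with the following properties.
\begin{enumerate}
\item $Ub_{i,j}\in\wp^jL_k$.
\item Let $k'\geq k$ and $k'\equiv k\bmod p^m$. Let $\rho:L_{k'}\to L_k$ send $b_{i,j}$ to $b_{i,j}$ if $j\leq k-2$, and to zero otherwise. Then $\rho T\equiv T\rho\bmod\wp^{p^m}$ for all $T\in\bT$.
\end{enumerate}
Moreover, $d(k,0)=\vep$ for all $k$.
\end{lem}
\begin{proof}
The space $\St\otimes_{\bZ[\Gamma]}\bF_p$ has dimension $d$. Choose $s_1,\dots,s_d\in\St$ giving a basis of it, and put $b_{i,j}=s_i\otimes f_j^\vee$. Modulo $\frem$, the group $\Gamma\subseteq\Gamma_1(\wp)$ acts on the $f_j^\vee$ by unitriangular matrices. Since $\St$ is projective, the $b_{i,j}$ form a basis of $L_k/\frem L_k$, and hence of $L_k$. The three assertions are now \cite[Lemma 3.3, Lemma 3.2, Proposition 3.4 (1)]{Ha2}, none of which assumes a prime factor of degree one.
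\end{proof}

\subsection{From lattices to families}

A \emph{Hecke lattice} is a $\bT$-module $\Lambda$ which is finite free over $\cO$. Let $\Sigma(\Lambda)$ be the multiset of eigensystems $\bT\to\cO$ of $\Lambda\otimes\bC_\wp$. Let $\Sigma(k,a)$ be the part of $\Sigma(L_k)$ of slope $a$. For eigensystems of cuspforms, the quantity $v(\lambda,\mu)$ of the introduction equals $\min_{T\in\bT}v(\lambda(T)-\mu(T))$, and it satisfies the ultrametric inequality.

\begin{dfn}\label{DfnP}
Let $a,\delta\geq0$ and $h\geq\max\{a,\delta\}$ be rational numbers. We say that $\mathrm{P}(a,h,\delta)$ holds if the following is true whenever $2\leq k\leq k'$, $k'\equiv k\bmod p^m$ and $p^m>h$. There exist Hecke lattices $\Lambda,\Lambda'$ with $\Sigma(\Lambda)=\Sigma(k,a)$ and $\Sigma(\Lambda')=\Sigma(k',a)$, and a $\bT$-linear surjection
\[
\Lambda'/\wp^{p^m-\delta}\Lambda'\to\Lambda/\wp^{p^m-\delta}\Lambda
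\]
which is bijective if $a<k-1$.
\end{dfn}

\begin{lem}\label{LemMatch}
In this situation, there is an injection of multisets $\iota:\Sigma(k,a)\to\Sigma(k',a)$ with
\[
v(\lambda,\iota\lambda)\geq\frac{p^m-\delta}{e_\lambda},
\]
where $e_\lambda$ is the number of members of $\Sigma(k',a)$ congruent to $\lambda$. It is bijective if $a<k-1$.
\end{lem}
\begin{proof}
Put $b=p^m-\delta>0$. For distinct $\lambda,\mu$ in $\Sigma(k,a)\cup\Sigma(k',a)$, the elements $T$ with $v(\lambda(T)-\mu(T))>v(\lambda,\mu)$ form a proper $\bar\bF_p$-subspace of $\bT$. Choose $T$ outside these finitely many subspaces. It then suffices to match the eigenvalues of $T$.

By $(*)$, the lattices and the surjection decompose according to the residues of these eigenvalues. So we may assume that only one residue occurs and that $\Lambda'$ has rank $e=e_\lambda$. Let $\chi,\chi'$ be the characteristic polynomials of $T$ on $\Lambda,\Lambda'$. The kernel of the surjection is free over $\cO/\wp^b$. Thus $\chi'\equiv\chi g\bmod\wp^b$ for a monic $g\in\cO[x]$ with $\deg(\chi g)=e$.

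Let $\alpha\in\cO$ and let $0<s<b/e$ be rational. After the substitution $x=\alpha+\wp^sy$, the polynomial $\chi'$ has valuation at most $es<b$, while $\chi'-\chi g$ has valuation at least $b$. Hence $\chi'$ and $\chi g$ have equally many roots with $v(x-\alpha)\geq s$. Letting $s$ tend to $b/e$, we see that each disc $v(x-\alpha)\geq b/e$ contains at least as many roots of $\chi'$ as of $\chi$. These discs partition $\cO$, which gives $\iota$. If $a<k-1$, the two multisets have the same size.
\end{proof}

\begin{prop}\label{PropFam}
If $\mathrm{P}(a,h,\delta)$ holds, then the conclusions of Theorem \ref{ThmMain} hold for every $n$ with $p^n>h$, with $\delta$ in place of $\delta(a)$.
\end{prop}
\begin{proof}
We have $a<k+p^n-1$. By Lemma \ref{LemMatch}, the multiset $\Sigma(k',a)\bmod\frem$ is the same for all $k'\in\cK\setminus\{k\}$, and also for $k'=k$ if $a<k-1$. So $e(F)$ may be counted in any of these weights.

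We define injections $\iota_{k'}:\Sigma(k,a)\to\Sigma(k',a)$ by induction on $k'\in\cK$, starting from the identity. Given $k'>k$, choose $k_1<k'$ in $\cK$ with $v_p(k'-k_1)$ maximal. Let $\iota_{k'}$ be $\iota_{k_1}$ followed by the injection of Lemma \ref{LemMatch} for $(k_1,k')$ and $m=v_p(k'-k_1)$. All these maps preserve congruence classes, so the required inequality holds for the pair $(k',k_1)$. For any other $k_2<k'$ in $\cK$, both $v_p(k'-k_1)$ and $v_p(k_1-k_2)$ are at least $v_p(k'-k_2)$. The inequality for $(k',k_2)$ follows from the induction hypothesis and the ultrametric inequality.

If $\lambda$ is the eigensystem of $F$, take for $F_{k'}$ an eigenform with eigensystem $\iota_{k'}\lambda$. If $a<k-1$, all the $\iota_{k'}$ are bijective, which gives the last assertion.
\end{proof}

\section{Variation of the slope $a$ part}\label{SecGen}

By Proposition \ref{PropFam}, Theorem \ref{ThmMain} follows from the next result.

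\begin{thm}\label{ThmP}
For every level $\Gamma$ as above and every rational $a\geq0$, the property $\mathrm{P}(a,a+\delta(a),\delta(a))$ holds.
\end{thm}

Write $\delta=\delta(a)$ and $\eta=d\sum_{j=0}^{\lfloor a\rfloor}(a-j)=\delta+\vep a$. Fix $N=p^m>a+\delta$ and weights $k\leq k'$ congruent modulo $N$.

\subsection{Enlarging the lattice}

Since $\cO/\frem$ is infinite, we can choose $\varpi$ of valuation $a$ such that $Z=\varpi^{-1}U$ has no eigenvalue in $1+\frem$ in either weight. Put
\[
B=(1-Z)^{-1},\qquad P_k(x)=\det(1-xZ\mid L_k\otimes\bC_\wp).
\]
If $\alpha$ is an eigenvalue of $Z$, then $\beta=(1-\alpha)^{-1}$ lies in $\cO$. Its residue lies outside $\{0,1\}$ exactly when $v(\alpha)=0$.

By Lemma \ref{LemBasis} (1), the column $(i,j)$ of $1-xZ$ has valuation at least $\min\{0,j-a\}$. Hence every minor of $1-xZ$ has valuation at least $-\eta$. Since $d(k,0)=\vep$, we also have
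\begin{equation}\label{EqnP}
v(P_k)=v(P_k(1))=\sum_\alpha\min\{0,v(\alpha)\}\leq-\vep a.
\end{equation}
These statements and the next lemma hold equally in weight $k'$.

\begin{lem}\label{LemEnlarge}
The module $\tilde L_k=\cO[B]L_k$ is a Hecke lattice, and $L_k\subseteq\tilde L_k\subseteq\wp^{-\delta}L_k$.
\end{lem}
\begin{proof}
It is finitely generated by the Cayley--Hamilton theorem, and it is $\bT$-stable because $B$ commutes with $\bT$. From $BZ=B-1$ we get
\begin{align*}
(1-(1+y)Z)^{-1}&=\sum_{i\geq0}y^i(B-1)^iB,\\
P_k(1+y)&=P_k(1)\prod_\beta(1-y(\beta-1)).
\end{align*}
The last product is a unit of $\cO[[y]]$. By Cramer's rule and (\ref{EqnP}), all entries of $(B-1)^iB$ have valuation at least $-\eta+\vep a=-\delta$. These operators and $1$ span $\cO[B]$.
\end{proof}

\subsection{Comparison of two weights}

\begin{proof}[Proof of Theorem \ref{ThmP}]
By Lemma \ref{LemBasis} (2) and Lemma \ref{LemEnlarge},
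\begin{equation}\label{EqnComm}
(\rho T-T\rho)\tilde L_{k'}\subseteq\wp^{N-\delta}L_k\quad\text{for all }T\in\bT.
\end{equation}
Since $\rho B-B\rho=B(\rho Z-Z\rho)B$, it follows that
\[
(\rho B-B\rho)\tilde L_{k'}\subseteq\wp^{N-\delta-a}BL_k\subseteq\frem\tilde L_k.
\]
Induction on $i$ gives $\rho B^iL_{k'}\subseteq\tilde L_k$. Thus $\rho$ maps $\tilde L_{k'}$ to $\tilde L_k$, and its reduction modulo $\frem$ commutes with $B$. The image of this reduction is $B$-stable and contains the image of $L_k$, so the reduction is surjective.

By $(*)$, the slope $a$ projector $\Pi$ is given in both weights by one polynomial in $B$ over $\cO$. Put $\Lambda=\Pi\tilde L_k$ and $\Lambda'=\Pi\tilde L_{k'}$. The map $\Pi\rho:\Lambda'\to\Lambda$ is surjective modulo $\frem$, hence surjective. By (\ref{EqnComm}), it is $\bT$-linear modulo $\wp^{N-\delta}$.

It remains to show $d(k',a)=d(k,a)$ when $a<k-1$. We compare determinants, as in \cite{Wan} and \cite[\S3]{Ha2}. In the matrix of $U$ on $L_{k'}$, the rows with $j\leq k-2$ are congruent modulo $\wp^N$ to $(U|_{L_k}\ \ 0)$. Replace them by the latter, call the result $U''$, and put $P''(x)=\det(1-x\varpi^{-1}U'')$. The column $(i,j)$ of $U''$ is still divisible by $\wp^j$. Changing one column at a time, we obtain
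\[
v(P_{k'}-P'')\geq N-a-\eta>-\vep a\geq v(P_{k'}).
\]
So $P_{k'}$ and $P''$ have equally many roots of valuation zero. Now $U''$ is block triangular. One diagonal block is $U|_{L_k}$ and the other is divisible by $\wp^{k-1}$. As $a<k-1$, the number of such roots of $P''$ is $d(k,a)$.
\end{proof}

\begin{cor}\label{CorSS}
In Theorem \ref{ThmMain}, suppose $a<k-1$. Suppose that $(T_Q-\lambda_Q(F))^\ell$ kills the generalized Hecke eigenspace of $F$ for all $Q$. Then there is a constant $C$ such that
\[
v(F,F_{k'})\geq(p^{v_p(k'-k)}-C)/\ell\quad\text{for all }k'\in\cK\setminus\{k\}.
\]
\end{cor}
\begin{proof}
Let $\lambda,\lambda'$ be the eigensystems of $F,F_{k'}$, and put $N=p^{v_p(k'-k)}$. Fix $E\in\bT$ acting in weight $k$ as a non-zero multiple of the projector onto that eigenspace. Then $E(T_Q-\lambda(T_Q))^\ell$ kills $\Lambda$, and hence kills $\Lambda'/\wp^{N-\delta}\Lambda'$. Thus
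\[
v(\lambda'(E))+\ell\,v(\lambda'(T_Q)-\lambda(T_Q))\geq N-\delta.
\]
For large $N$, Theorem \ref{ThmMain} gives $v(\lambda'(E))=v(\lambda(E))$. The remaining values of $N$ are covered by enlarging $C$.
\end{proof}

\begin{rmk}\label{RmkCompare}
If $\frn\wp$ has a prime factor of degree one, our $d$ agrees with that of \cite{Ha2}, by Lemma 3.6 there. By \cite[Lemma 3.16 and the proof of Proposition 3.11]{Ha2}, the assumption $a<D(n,d,\vep)$ implies
\[
p^n+\sum_{j=1}^{l-1}\left\lfloor\frac{j-1}{d}\right\rfloor>a(l-\vep)\quad\text{for all }l>\vep.
\]
For $l=1+d(\lfloor a\rfloor+1)$, this reads $p^n>a+\delta(a)$.
\end{rmk}

\section{Congruences without loss at level $\Gamma_1(t)$}\label{Sect}

In this section $\wp=t$ and $\Gamma=\Gamma_1(t)$.

\subsection{Hecke operators}\label{SubsecHecke}

Put
\[
\tau=\mat100t,\quad u_\beta=\mat1\beta01,\quad\bar u_\gamma=\mat10\gamma1.
\]
Label the ends of the Bruhat--Tits tree so that matrices act on them by M\"obius transformations. For $x\in\bP^1(\bF_q)$, let $\se_x$ be the edge from the standard vertex towards $x$. There is no $\Gamma$-stable vertex, and $\pm\se_0$ represent the stable edges; see \cite[\S7]{LM} or the proof of \cite[Lemma 3.6]{Ha2}.

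Let $H$ be any finite free $\cO$-module with an action of the monoid $M_2(A)$. The argument of \cite[p.~506]{Tei} does not depend on the coefficients. It shows that $c\mapsto c(\se_0)$ identifies the equivariant harmonic cocycles with values in $H^\vee$ with $H^\vee$ itself. We let $T_Q$ act on $H$ by transposition. For $H=H_{k-2}$ this gives a Hecke lattice with the same eigensystems as $L_k$.

Let $\cM\subseteq M_2(A)$ be the monoid of matrices whose first column is ${}^t(1,0)$ modulo $t$. By \cite[(2.6)]{Ha2}, the operator $T_Q$ acts on $H$ through an element of $\bZ[\cM]$ which is independent of $H$. We need two cases of this; compare \cite{BV,LM} and \cite[Lemma 4.2]{Ha4}. All sums below run over $\bF_q$.

\begin{lem}\label{LemFormula}
On $H$ we have $U=\tau\sM$, where
\[
\sM=\sum_\gamma\bar u_\gamma-\sum_{\beta\neq0}\bar u_{-1/\beta}u_\beta=\sum_\gamma\mat10\gamma1-\sum_{\beta\neq0}\mat1\beta{-1/\beta}0.
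\]
For $Q=1-\alpha t$ with $\alpha\in\bF_q^\times$, we have
\[
T_Q=\sum_\gamma\mat10{\gamma t}Q+\sum_\beta\mat Q\beta01-\sum_{\beta\neq0}\mat1\beta{\alpha t/\beta}1.
\]
Here the sums are taken in the monoid ring.
\end{lem}
\begin{proof}
We have $\se_\beta=u_\beta\se_0$, $\tau\se_\infty=-\se_0$ and $\tau\se_{1/\gamma}=-\bar u_{\gamma t}\se_0$. With $\omega=c(\se_0)$, equivariance and harmonicity give
\[
c(\tau\se_{1/\gamma})=-\bar u_{\gamma t}\omega,\quad c(\tau\se_0)=\sum_\gamma\bar u_{\gamma t}\omega,\quad c(\tau^{-1}\se_0)=\sum_\beta u_\beta\omega.
\]
Substitute these into $(T_Qc)(\se_0)(f)=\sum_\xi c(\xi\se_0)(\xi f)$, where $\xi$ runs over coset representatives. For $U$ these are the $\tau u_\beta$, which send $\se_0$ to $\tau\se_\beta$. For $Q=1-\alpha t$ they are the $\diag(1,Q)u_\beta$, which send $\se_0$ to $\tau\se_{-\beta/\alpha}$, and $\diag(Q,1)$, which sends $\se_0$ to $\tau^{-1}\se_0$.
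\end{proof}

\subsection{Blocks}

Write $\langle j\rangle_l$ for the least non-negative residue of $j$ modulo $p^l$. For $0\leq j\leq w$, put
\[
C_w(j)=\{l\geq1\mid\langle j\rangle_l>\langle w\rangle_l\}.
\]
We call the non-empty fibers of $C_w$ the \emph{blocks of degree $w$}. The $f_j$ with $l\notin C_w(j)$ span the product of $H_{\langle w\rangle_l}$ with the module of forms of degree $\lfloor w/p^l\rfloor$ in $X^{p^l},Y^{p^l}$. This product is stable under $M_2(A)$. Hence the entry $g_{ij}$ of the matrix of $g\in M_2(A)$ on $H_w$ vanishes unless $C_w(i)\subseteq C_w(j)$.

It follows that $H_w$ has a stable filtration whose graded pieces $H_I$ are indexed by the blocks $I$. On $H_I$, an element $g$ acts by $(g_{ij})_{i,j\in I}$. We order $I$ increasingly. Then $U$ acts on $H_I$ by $DM_I$, where $D=\diag(t^j)_{j\in I}$ and $M_I$ is the matrix of $\sM$, with entries in $\bF_q$.

Gaussian elimination gives $M_I=b_-Rb_+$ over $\bF_q$. Here $b_-$ is lower unitriangular, $b_+$ is upper unitriangular, and $R$ has at most one non-zero entry in each row and each column. The northwest submatrices of $M_I$ and $R$ have the same ranks, and these ranks determine the support of $R$. The next lemma is due to Hattori \cite[Corollary 4.8]{Ha4}; we prove it in our notation.

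\begin{lem}\label{LemSym}
The support of $R$ is symmetric.
\end{lem}
\begin{proof}
For a matrix $g=\left(\begin{smallmatrix}g_1&g_2\\g_3&g_4\end{smallmatrix}\right)$ of indeterminates over $\bZ$, we have
\[
\sum_{i,j}\binom wjg_{ij}x^iy^j=(g_1+g_3x+g_2y+g_4xy)^w.
\]
Thus $\binom wjg_{ij}=\binom wi({}^tg)_{ji}$. By Kummer's theorem, $v_p\binom wj=\#C_w(j)$ has a constant value $\kappa$ on $I$. Let $\Omega$ be the reduction modulo $p$ of $\diag(p^{-\kappa}\binom wj)_{j\in I}$, which is invertible. If an element of the monoid ring is invariant under transposition, then its matrix on $H_I$ becomes symmetric after right multiplication by $\Omega$.

The element $\nu=\sum_\gamma\bar u_\gamma$ acts by a strictly lower triangular matrix, and it satisfies $\nu\bar u_\gamma=\nu$ and $\nu^2=0$ in characteristic $p$. Hence
\[
(1-\nu)\sM=\sum_{\beta\gamma\neq-1}\bar u_\gamma u_\beta,
\]
which is invariant under transposition. So $(1-\nu)M_I\Omega$ is symmetric, and it has the same northwest ranks as $M_I$.
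\end{proof}

\subsection{Integrality of slope projectors}

Fix a rational $a\geq0$. Let $\Pi_I$ be the slope $a$ projector of $U$ on $H_I\otimes\bC_t$, and put
\[
S_I=\{j\in I\mid 2a-j\in I,\ R_{j,2a-j}\neq0\}.
\]

\begin{prop}\label{PropProj}
The matrix $\Pi_I$ has entries in $\cO$. Modulo $\frem$ it is upper triangular, and its diagonal is the characteristic function of $S_I$.
\end{prop}
\begin{proof}
For $s\in\{0,1\}$, let $\cR_s$ be the set of $I\times I$ matrices $G$ over $\bC_t$ with
\[
v(G_{ij})\geq\tfrac12\,|(i-a)-(-1)^s(j-a)|\quad\text{for all }i,j.
\]
These are closed $\cO$-modules of integral matrices. The triangle inequality gives $\cR_s\cR_{s'}\subseteq\cR_{s+s'}$, with indices modulo $2$. Let $\sigma$ be a central variable subject to $\sigma^2=1$. Then $\cR=\cR_0\oplus\sigma\cR_1$ is a complete ring.

Take $\varpi$ of valuation $a$. As in \cite{Ha4}, we conjugate by a square root of $D$ and put
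\[
Z=\varpi^{-1}D^{-1/2}b_+(DM_I)b_+^{-1}D^{1/2}=(1+E)Z_0,
\]
where
\[
1+E=(D^{-1/2}b_+D^{1/2})(D^{1/2}b_-D^{-1/2}),\quad Z_0=\varpi^{-1}D^{1/2}RD^{1/2}.
\]
Then $E\in\cR_0$ and $E\equiv0\bmod t^{1/2}$.

By Lemma \ref{LemSym}, the matrix $Z_0^2$ is diagonal. Choose $\varpi$ so that none of its entries lies in $1+\frem$. Then $B_0=(1-Z_0^2)^{-1}$ is diagonal and integral. If the $i$-th row of $R$ is zero, then $(B_0)_{ii}=1$. If $R_{ij}\neq0$ and $\mu=(i+j)/2-a$, then
\[
v((Z_0)_{ij})=\mu,\quad v((Z_0^2)_{ii})=2\mu,\quad v((B_0Z_0)_{ij})=|\mu|.
\]
Hence $B_0Z_0\in\cR_1$, and $(1-\sigma Z_0)^{-1}=B_0+\sigma B_0Z_0$ lies in $\cR$. Also, the residue of $(B_0)_{ii}$ lies outside $\{0,1\}$ exactly for $i\in S_I$.

Now
\[
1-\sigma Z=\bigl(1-E\,((1-\sigma Z_0)^{-1}-1)\bigr)(1-\sigma Z_0).
\]
The first factor is inverted in $\cR$ by a geometric series. So $(1-\sigma Z)^{-1}$ exists in $\cR$ and is congruent to $(1-\sigma Z_0)^{-1}$ modulo $t^{1/2}$. Its component in $\cR_0$ is $B=(1-Z^2)^{-1}$. Thus $B\in\cR_0$ and $B\equiv B_0\bmod\frem$.

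An eigenvalue of $Z$ is a unit exactly when the corresponding eigenvalue of $B$ has residue outside $\{0,1\}$. By $(*)$, applied to $B$ and $B_0$, the projector $\Pi$ for the unit eigenvalues of $Z$ lies in $\cO[B]\subseteq\cR_0$. Moreover, it reduces to the diagonal matrix given by the characteristic function of $S_I$. The $(i,j)$ entry of $D^{1/2}\Pi D^{-1/2}$ has valuation at least
\[
\tfrac12(i-j)+\tfrac12|i-j|=\max\{0,i-j\}.
\]
So this matrix has the asserted properties, and so does its conjugate $\Pi_I=b_+^{-1}D^{1/2}\Pi D^{-1/2}b_+$.
\end{proof}

\subsection{Weight reduction}

\begin{thm}\label{ThmPt}
At level $\Gamma_1(t)$, the property $\mathrm{P}(a,2a,0)$ holds for every rational $a\geq0$.
\end{thm}
\begin{proof}
Put $\Lambda_w=\bigoplus_I\Pi_IH_I$, where $I$ runs over the blocks of degree $w$. By Proposition \ref{PropProj}, this is a direct summand of $\bigoplus_IH_I$, and $\Sigma(\Lambda_w)=\Sigma(w+2,a)$. Fix $N=p^m>2a$ and $0\leq w_0<N$. We describe $\Lambda_w/t^N$ for all $w\equiv w_0\bmod N$.

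Partition the integers $j\in[0,N)$ into \emph{cells} according to the set of $l\in[1,m]$ with $\langle j\rangle_l>\langle w_0\rangle_l$. A cell $J$ lies either in $[0,w_0]$ or in $(w_0,N)$. Put $w_J=w_0$ in the first case and $w_J=w_0+N$ in the second. Then $J\subseteq[0,w]$ if $w_J\leq w$, and $J$ is disjoint from $[0,w]$ otherwise.

For $j\leq w$ with $j<N$ and for $l>m$, we have $l\in C_w(j)$ if and only if $j>w_0$ and $\langle w\rangle_l=w_0$. So $C_w$ is constant on cells. Therefore the non-empty sets $I\cap[0,N)$ are exactly the cells $J$ with $w_J\leq w$. For such $I$ and $J$ we have
\begin{equation}\label{EqnCell}
I\cap[0,w_J]=J.
\end{equation}
This is clear in the first case. In the second, $m\in C_w(j)$ for $j\in I$, whereas $m\notin C_w(j)$ for $N\leq j\leq N+w_0$. Taking $w=w_J$ shows that $J$ is a block of degree $w_J$. We write $H_J$ for the corresponding module.

Every $g\in\cM$ satisfies $gX^N\equiv X^N\bmod t^N$. Hence multiplication by $X^{w-w_J}$, from $H_{w_J}$ to $H_w$, is $\cM$-linear modulo $t^N$. By (\ref{EqnCell}), the map $\iota:H_J\to H_I$, $f_j\mapsto f_j$, is then $\bT$-linear modulo $t^N$.

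Next, each matrix occurring in $\sM$ fixes $X^N$ modulo $Y^N$. So $M_J$ is the northwest $J\times J$ corner of $M_I$ (compare \cite[Lemma 3.4]{Ha5}). Since $S_I$ depends only on the northwest ranks with indices at most $2a<N$, we get $S_I=S_J$. By Proposition \ref{PropProj}, both $\Pi_IH_I$ and $\Pi_JH_J$ have rank $\#S_J$. Modulo $\frem$, the $J\times J$ corner of $\Pi_I\iota\Pi_J$ is upper triangular with $\#S_J$ diagonal entries equal to one. Therefore
\[
\Pi_I\iota:\Pi_JH_J\to\Pi_IH_I
\]
is an isomorphism of $\cO$-modules, and it is $\bT$-linear modulo $t^N$. If $I$ does not meet $[0,N)$, then $S_I$ is empty and $\Pi_I=0$. Altogether,
\[
\Lambda_w/t^N\simeq\bigoplus_{w_J\leq w}\Pi_JH_J/t^N
\]
as $\bT$-modules.

For $w'\geq w$ in the same class modulo $N$, this gives a surjection $\Lambda_{w'}/t^N\to\Lambda_w/t^N$. A cell $J$ which occurs for $w'$ but not for $w$ lies in $[w+1,N)$, so $S_J$ is empty if $a<w+1$. With $w=k-2$, this proves the theorem.
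\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLevelt}]
Combine Theorem \ref{ThmPt} with Proposition \ref{PropFam}. If slope $a$ occurs in weight $k$, then some $S_I\subseteq[0,k-2]$ is non-empty, so $a\leq k-2$, as was shown in \cite{Ha4}. Hence $d(k,a)=1$ implies $e(F)=1$.
\end{proof}

\section{Examples}\label{SecEx}

We keep $\wp=t$ and the conventions of \S\ref{SubsecHecke}.

\subsection{An explicit characteristic polynomial}

For $\theta\in A$, let $H_1(\theta)$ be $H_1$ with $M_2(A)$ acting through the substitution $t\mapsto\theta$. If $N$ is a power of $q$, then the span of $X^N,Y^N$ in $H_N$ is isomorphic to $H_1(t^N)$. For $\zeta\in\bF_q^\times$, the operator $T_\zeta$ acts as $\diag(1,\zeta)$.

\begin{lem}\label{LemChar}
Suppose $q\geq3$ and $s<q$. Let $W$ be the part of $\bigotimes_{l=1}^sH_1(\theta_l)$ on which $T_\zeta=\zeta$ for all $\zeta\in\bF_q^\times$. Put $G(y)=\prod_l(1-\theta_ly)$. Then
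\[
\det(1-yU\mid W)=G(y)-yG'(y),
\]
and $T_{1-\alpha t}=1-\alpha U$ on $W$ for all $\alpha\in\bF_q^\times$.
\end{lem}
\begin{proof}
By the assumptions on $q$ and $s$, the module $W$ has the basis $y_1,\dots,y_s$, where $y_j$ has $Y$ in the $j$-th place and $X$ elsewhere. The expressions in Lemma \ref{LemFormula} commute with $\diag(1,\zeta)$, so they preserve $W$. For $g=\left(\begin{smallmatrix}g_1&g_2\\g_3&g_4\end{smallmatrix}\right)$, the coefficient of $y_i$ in $gy_j$ is
\[
g_4(\theta_j)\prod_{l\neq j}g_1(\theta_l)\quad(i=j),\qquad g_3(\theta_i)g_2(\theta_j)\prod_{l\neq i,j}g_1(\theta_l)\quad(i\neq j).
\]
Thus each sum of triangular matrices in Lemma \ref{LemFormula} contributes $q$ equal terms, which add up to zero. The other sums have $q-1$ equal terms. We find that $U$ has entries $0$ for $i=j$ and $-\theta_i$ for $i\neq j$, while $T_{1-\alpha t}$ has entries $1$ and $\alpha\theta_i$. Finally, $1-yU$ is $\diag(1-\theta_iy)$ plus the rank one matrix $(\theta_iy)_{i,j}$. Its determinant is
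\[
G(y)\Bigl(1+\sum_i\frac{\theta_iy}{1-\theta_iy}\Bigr)=G(y)-yG'(y).\qedhere
\]
\end{proof}

\begin{rmk}\label{RmkSharpt}
Let $q\geq5$ be odd and let $N>1$ be a power of $q$. By Lemma \ref{LemFormula}, the eigenvalues of $U$ on $S_4(\Gamma_1(t))$ are $1,-t,0$. For $(\theta_l)=(t,t,t^N)$, Lemma \ref{LemChar} gives the polynomial
\[
(1-ty)(1+ty-2t^{N+1}y^2).
\]
In the decomposition $H_1\otimes H_1=\det\oplus H_2$, the first factor belongs to $\det$ and the second to $H_2\otimes H_1(t^N)\subseteq H_{2+N}$. So the unique eigenvalue $\lambda$ of slope one in weight $4+N$ satisfies $\lambda(\lambda+t)=2t^{N+1}$, and $v(\lambda+t)=N$. This is equality in Theorem \ref{ThmLevelt}.
\end{rmk}

\subsection{Ramified families}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
For $c\in\bar\bF_p^\times$, put $g(y)=(1-y)^{e+1}+cy$. Then
\begin{equation}\label{Eqng}
g-yg'=(1-y)^e(1+ey).
\end{equation}
Choose $c$ so that $g$ vanishes at no root of (\ref{Eqng}). Then $g=\prod_{l=1}^{e+1}(1-z_ly)$ with distinct $z_l\notin\{0,1\}$. Choose $q\geq e+3$ with all $z_l\in\bF_q$, and put
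\[
Q_l=1-t/z_l,\qquad\frn=Q_1\cdots Q_{e+1}.
\]

We first move the level $\frn$ into the coefficients, as in \cite{AS}. Let $\cP_l$ be the free $\cO$-module on the column vectors $[x]$, $x\in\bF_q^2$, modulo $[0]$. Let $M_2(A)$ act on it through $t\mapsto z_l$. Then $\cP=\bigotimes_l\cP_l$ has as a basis the unimodular vectors of $(A/\frn)^2$. The group $\Gamma_1(t)$ permutes them transitively, and the stabilizer of $x_0={}^t(1,0)$ is $\Gamma_1(\frn t)$. By Shapiro's lemma and \S\ref{SubsecHecke}, evaluation of cocycles at $x_0$ identifies $(H_{k-2}\otimes\cP)^\vee$ with the lattice $L_k$ of level $\Gamma_1(\frn t)$.

This identification respects $T_\zeta$, $U$ and $T_{Q_l}$. Indeed, their standard coset representatives fix $x_0$, except for $\diag(Q_l,1)$, which kills $[x_0]$ and does not occur at level $\Gamma_1(\frn t)$. The diamond operators at $\frn$ correspond to scalar multiplication on $(A/\frn)^2$.

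Put $\cP'_l=\cP_l/([\zeta x]-\zeta[x])$. Then $\cP'=\bigotimes_l\cP'_l$ is the direct summand of $\cP$ belonging to a certain character $\psi$ of $(A/\frn)^\times$. The map $[x]\mapsto x$ is an equivariant surjection $\cP'_l\to H_1(z_l)$. A singular matrix over $\bF_q$ has the form $x\mapsto\varphi(x)x_1$ with $\varphi$ linear. It acts on $\cP'_l$ by $[x]\mapsto\varphi(x)[x_1]$, so it kills the kernel of this surjection. All matrices occurring in $T_{Q_l}$ are singular at $z_l$. Hence $\prod_lT_{Q_l}$ kills the kernel of
\begin{equation}\label{EqnQuot}
H_{k-2}\otimes\cP'\to H_{k-2}\otimes\bigotimes_lH_1(z_l).
\end{equation}

Call an eigensystem $\lambda$ of level $\Gamma_1(\frn t)$ \emph{good} if its character at $\frn$ is $\psi$, if $\lambda_\zeta=\zeta$ for all $\zeta\in\bF_q^\times$, if all $\lambda_{Q_l}$ are units, and if $\lambda_t\equiv1\bmod\frem$. For an irreducible $P\nmid\frn t$, the usual double coset relation reads
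\[
T_P^2-T_{P^2}=(q^{\deg P}+1)P^{k-2}\langle P\rangle=P^{k-2}\langle P\rangle.
\]
The irreducible $P\equiv1\bmod t$ represent all classes of $(A/\frn)^\times$. Since roots of unity are determined by their residues, being good depends only on $\lambda\bmod\frem$, whatever the weight.

Good eigensystems do not occur in the kernel of (\ref{EqnQuot}). In weight two, Lemma \ref{LemChar}, (\ref{Eqng}) and $p\nmid e+1$ show that there are exactly $e$ of them, counted with multiplicity. They have $\lambda_t=1$ and $\lambda_{Q_l}=1-1/z_l\neq0$. Let $F$ be an eigenform with one of these eigensystems. Then $F$ has slope zero and $e(F)\leq e$.

Now let $k=2+N$, with $N$ a power of $q$. On $H_N/H_1(t^N)$, the action of $\tau$ is divisible by $t$. Since $U=\tau\sM$, the good eigensystems of this weight occur in $H_1(t^N)\otimes\bigotimes_lH_1(z_l)$. Apply Lemma \ref{LemChar} with $s=e+2$ and $G=(1-t^Ny)g$. It shows that $y=1/\lambda_t$ satisfies
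\[
(1-t^Ny)(1-y)^e(1+ey)+t^Nyg(y)=0.
\]
As $y\equiv1\bmod\frem$, both $1+ey$ and $g(y)$ are units. Hence $v(\lambda_t-1)=N/e$.

Let $F'$ be any eigenform of weight $2+N$. If its eigensystem is good, then $v(F,F')\leq N/e$, and otherwise $v(F,F')=0$. On the other hand, Theorem \ref{ThmMain} with $n=0$ provides an $F'$ with
\[
v(F,F')\geq N/e(F)\geq N/e.
\]
Therefore $e(F)=e$, and the maximum equals $N/e$.
\end{proof}

\begin{thebibliography}{BGP}

\bibitem[AS]{AS} A. Ash and G. Stevens, \emph{Cohomology of arithmetic groups and congruences between systems of Hecke eigenvalues}, J. Reine Angew. Math. \textbf{365} (1986), 192--220.

\bibitem[BV]{BV} A. Bandini and M. Valentino, \emph{On the Atkin $U_t$-operator for $\Gamma_0(t)$-invariant Drinfeld cusp forms}, Proc. Amer. Math. Soc. \textbf{147} (2019), 4171--4187.

\bibitem[BdV]{BdV} J. Bergstr\"om and S. de Vries, \emph{Periodicity of traces of Hecke operators modulo prime powers}, arXiv:2601.03029.

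\bibitem[BGP]{BGP} G. B\"ockle, P. M. Gr\"af and R. Perkins, \emph{A Hecke-equivariant decomposition of spaces of Drinfeld cusp forms via representation theory, and an investigation of its subfactors}, Res. Number Theory \textbf{7} (2021), Paper No. 44.

\bibitem[Ha1]{Ha1} S. Hattori, \emph{Dimension variation of Gouv\^ea--Mazur type for Drinfeld cuspforms of level $\Gamma_1(t)$}, Int. Math. Res. Not. \textbf{2021}, no. 3, 2389--2402.

\bibitem[Ha2]{Ha2} S. Hattori, \emph{$\wp$-adic continuous families of Drinfeld eigenforms of finite slope}, Adv. Math. \textbf{380} (2021), Paper No. 107594. Numbering follows arXiv:1904.08618.

\bibitem[Ha3]{Ha3} S. Hattori, \emph{On some constancy of Hecke eigensystems for Drinfeld cuspforms of finite slope}, arXiv:2605.18016.

\bibitem[Ha4]{Ha4} S. Hattori, \emph{Half-integrality and an upper bound for slopes of Drinfeld cuspforms of level $\Gamma_1(t^r)$}, arXiv:2611.27291.

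\bibitem[Ha5]{Ha5} S. Hattori, \emph{Periodicity of slopes of Drinfeld cuspforms of level $\Gamma_1(t^r)$}, arXiv:2612.15616.

\bibitem[LM]{LM} W.-C. W. Li and Y. Meemark, \emph{Hecke operators on Drinfeld cusp forms}, J. Number Theory \textbf{128} (2008), 1941--1965.

\bibitem[NR]{NR} M.-H. Nicole and G. Rosso, \emph{Familles de formes modulaires de Drinfeld pour le groupe g\'en\'eral lin\'eaire}, arXiv:1805.08793.

\bibitem[Tei]{Tei} J. T. Teitelbaum, \emph{The Poisson kernel for Drinfeld modular curves}, J. Amer. Math. Soc. \textbf{4} (1991), 491--511.

\bibitem[Wan]{Wan} D. Wan, \emph{Dimension variation of classical and $p$-adic modular forms}, Invent. Math. \textbf{133} (1998), 449--463.

\end{thebibliography}

\end{document}
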